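# Recovering a henselian field from an open subgroup of a simple algebraic group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bays and Peterzil proved that the infinitesimal subgroup of a compact simple Lie group is bi-interpretable with a real closed valued field. We extend this to every henselian valued field $K$, in every characteristic, and every open subgroup $\Gamma$ of an absolutely simple adjoint $K$-group: the pure group $\Gamma$ is bi-interpretable with $(K,\Gamma)$. The method also covers congruence subgroups over henselian local domains of any dimension. It gives an isomorphism theorem of Borel–Tits type that applies to anisotropic groups.

## 1. Introduction

"Definable" means definable with parameters.

### Previous results

Let $\mathcal R\succ\mathbb R$ be a proper extension, with ring of finite elements $\mathcal O$. Bays and Peterzil [BP, Theorem 1.1] proved that the infinitesimal subgroup of a *compact* simple Lie group is bi-interpretable with $(\mathcal R,\mathcal O)$. Their proof uses a copy of $\mathrm{SO}_3$ and the o-minimal trichotomy theorem.

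The other closely related results concern full groups of points.

- Simple groups over real closed fields are treated in [NP, PPS].
- Kramer, Röhrle and Tent [KRT] construct the field $k$ inside $G(k)$ when $G$ is isotropic.
- Segal–Tent [ST] and Bunina–Gvozdevsky [BG] prove that Chevalley groups $G(R)$ of rank at least two are bi-interpretable with $R$, for wide classes of rings.

The work [HHP, GHM] goes in the opposite direction: it describes the fields and simple groups that occur in tame valued fields.

Abstract isomorphisms were described for isotropic groups by Borel and Tits [BT] (see [Gv] for rings), and for anisotropic groups over real closed fields by Weisfeiler [We]. Pink [Pi] described the topological isomorphisms between compact open subgroups over local fields.

### Setting and new results

Throughout:

- $R$ is a henselian local domain that is not a field, with maximal ideal $\mathfrak m$ and fraction field $K$. The sets $cR$, for $c\in K^\times$, form a base at $0$ of a non-discrete Hausdorff field topology. If $R$ is a valuation ring, this is the valuation topology.
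- $G\le \mathrm{GL}_d$ is a connected absolutely almost simple $K$-group of dimension $n$. We put $z=|Z(G)(K)|$. This integer is invertible in $K$.
- $\Gamma$ is an open subgroup of $G(K)$, and $(K,\Gamma)$ is the field with a predicate for $\Gamma$.

We call $\Gamma$ *bounded* for a valuation if every regular function on $G$ is bounded on $\Gamma$.

**Theorem A.** *Assume one of the following:*

- *(a) $R$ is a valuation ring;*
- *(b) $\Gamma$ is bounded and non-discrete for some nontrivial valuation of $K$;*
- *(c) $G$ is $K$-isotropic.*

*Then the pure group $\Gamma$ interprets $K$. Suppose also that*

$$\text{finitely many translates of }\{x^z:x\in\Gamma\}\text{ cover }\Gamma,\tag{$*$}$$

*which is automatic if $G$ is adjoint. Then the inclusion of $\Gamma$ in $(K,\Gamma)$ extends to a bi-interpretation. In particular, the group $\Gamma$ and the structure $(K,\Gamma)$ define the same subsets of each $\Gamma^k$.*

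Condition (b) holds whenever the matrix entries of $\Gamma$ lie in some $cR$: take a valuation ring of $K$ dominating $R$.

Condition $(*)$ cannot be omitted (§6), but it always holds after dividing by the centre. Indeed, let $Z'$ be the part of $Z(G)$ of order prime to the characteristic. Then $\Gamma/Z(\Gamma)$ is open in $(G/Z')(K)$, and $z=1$ for $G/Z'$.

**Corollary 1.** *Let $\mathcal G$ be a smooth affine $R$-group scheme with generic fibre $G$, and let $0\ne\mathfrak a\subseteq\mathfrak m$ be an ideal. Suppose $z\in R^\times$, which holds if $G$ is adjoint or $R$ contains a field. Then $\ker(\mathcal G(R)\to\mathcal G(R/\mathfrak a))$ is bi-interpretable with $(K,\mathfrak a)$.*

*It is bi-interpretable with the ring $R$ if $\mathfrak a$ is principal, or if $\mathfrak a=\mathfrak m$ and $R$ is either a valuation ring or normal noetherian.*

**Corollary 2.** *Let $S$ be any connected simple linear Lie group. If $\mathrm{Lie}(S)\otimes\mathbb C$ is simple, the infinitesimal subgroup of $S$ over $\mathcal R$ is bi-interpretable with $(\mathcal R,\mathcal O)$. Otherwise it is bi-interpretable with the algebraically closed valued field $(\mathcal R[i],\mathcal O[i])$.*

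The compact case of Corollary 2 is the theorem of Bays and Peterzil.

**Corollary 3.** *If $K$ is a non-archimedean local field of any characteristic, every compact open subgroup of $G(K)$ is bi-interpretable with the pure field $K$.*

This includes the groups $\mathrm{SL}_1(D)$ for noncommutative central division algebras $D$ over local fields.

Recall that a field is *large* if every smooth curve over it with a rational point has infinitely many.

**Corollary 4.** *Let $H$ be an absolutely simple adjoint group over a large field $F$. Suppose $H$ is isotropic over $F$, or anisotropic over some real closure of $F$, or anisotropic over the henselization of $F$ at some nontrivial valuation. Then $H(F)$ is bi-interpretable with $F$.*

**Theorem B.** *Let $(R_i,K_i,G_i,\Gamma_i)$, for $i=1,2$, be as in the setting, and let $\Gamma_2$ satisfy (b). Let $\sigma:\Gamma_1\to\Gamma_2$ be an abstract isomorphism. Then there are a field isomorphism $\tau:K_1\to K_2$ and $K_2$-isogenies*

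$${}^\tau G_1\xrightarrow{\ \alpha\ }H\xleftarrow{\ \beta\ }G_2\qquad\text{with}\qquad \beta\circ\sigma=\alpha\circ\tau\ \text{ on }\Gamma_1 .$$

*Outside characteristics $2$ and $3$ these isogenies are central. In that case $\sigma$ is, modulo centres, $\tau$ followed by an isomorphism of adjoint groups. If each $\Gamma_i$ has entries in some $c_iR_i$, then $\tau$ is a homeomorphism.*

By Lemma 6.1, Theorem B applies to all open subgroups of anisotropic groups over henselian valued fields.

To my knowledge, these results are new outside the cases listed above. In particular, Theorem A removes from [BP] compactness, real closedness, the restriction on the characteristic, and the choice of one particular open subgroup. I do not settle the case where (a), (b) and (c) all fail.

### Method

An element $\sum\pm g_i$ of the group ring $\mathbb Z[\Gamma]$ acts on the Lie algebra as the derivative of the word map $x\mapsto\prod g_ix^{\pm1}g_i^{-1}$. A first-order formula saying that an iterate of this map is $o(x)$ detects, approximately, whether that derivative is nilpotent (§4). Such an approximation is enough to interpret a central simple $K$-algebra (§3).

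Using conjugacy classes to build neighbourhoods goes back to van der Waerden [vdW]. The ring generated by the adjoint action is central to [Pi]. The action of a Levi subgroup on a central unipotent subgroup, used in §5, comes from [BT, KRT].

## 2. Preliminaries

### Topology

We use the implicit function theorem in the following form.

**(IFT)** *If a morphism $f:X\to Y$ of smooth $K$-varieties has surjective differential at $x\in X(K)$, then it maps neighbourhoods of $x$ to neighbourhoods of $f(x)$.*

Here is the standard argument. By the local structure of smooth morphisms, it suffices to show that if $\sum a_iw^i$ has a simple root at $0$, then nearby polynomials have a root near $0$. Substitute $w=cw'$ with $c\neq0$ small, and divide by $ca_1$. All sufficiently near polynomials then become congruent to $w'$ modulo $\mathfrak m$, and Hensel's lemma applies.

Using étale coordinates, it follows that nonempty open subsets of $X(K)$ are Zariski dense when $X$ is smooth and connected. In particular, $\Gamma$ meets every smooth connected $K$-subgroup of $G$ in a Zariski dense set, and $Z(\Gamma)=\Gamma\cap Z(G)(K)$.

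### Modules

We use the standard structure and representation theory in [Bo, Ja]. Modules are finite-dimensional and rational. Roots and composition factors are taken over a separable closure $K_s$, with respect to a maximal torus $T$. The irreducible modules are the highest weight modules $L(\mu)$, and they are absolutely irreducible.

The Galois group permutes their isomorphism classes through diagram automorphisms. Call an irreducible module *stable* if its class is fixed. There is only one dominant root of each length, so $L(\mu)$ is stable whenever $\mu$ is a multiple of a dominant root.

Let $V=L(\mu)$ be nontrivial. In characteristic $0$, put $V^\flat=V$. In characteristic $p$, write $\mu=p^e\mu_0$ with $\mu_0\notin pX(T)$, and put $V^\flat=L(\mu_0)$.

The representation $V^\flat$ has nonzero differential, because its highest weight does. In characteristic $p$, one obtains $V$ from $V^\flat$ by raising matrix entries to the power $p^e$. Hence **$V$ and $V^\flat$ have the same annihilator in $\mathbb Z[\Gamma]$.** If $V$ is stable, so is $V^\flat$.

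Let $\pi:\tilde G\to G$ be the simply connected cover and $\bar G$ the adjoint quotient. The group $G$ acts by conjugation on both, and hence on their Lie algebras $\tilde{\mathfrak g}$ and $\bar{\mathfrak g}$.

**Lemma 2.1.**

1. *$G$ acts nontrivially on every nonzero quotient module of $\tilde{\mathfrak g}$.*
2. *Over $K_s$, the module $\bar{\mathfrak g}$ has a unique minimal nonzero submodule $V_G$. It is nontrivial and stable.*

*Proof.* Submodules of either algebra are Lie ideals, and are sums of their weight spaces.

(1) A submodule with trivial action on the quotient contains all root vectors $e_\alpha$. It therefore contains the coroots $[e_\alpha,e_{-\alpha}]$. These span the zero weight space, since $\tilde G$ is simply connected.

(2) Let $W$ be a nonzero submodule. The roots generate the character lattice of $\bar G$, so a nonzero vector of weight zero has nonzero bracket with some $e_\alpha$. Thus $W$ contains a root vector $e_\alpha$.

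Suppose there are two root lengths and $\alpha$ is long. Choose a short root $\beta$ with $(\alpha,\beta)<0$. Then $\alpha+\beta$ is a short root and $\alpha-\beta$ is not a root, so $[e_\alpha,e_\beta]=\pm e_{\alpha+\beta}\in W$.

By the action of the Weyl group, $W$ contains all root spaces of minimal length. Let $V_G$ be the submodule they generate. It is nontrivial, and it is stable by uniqueness. ∎

### The group ring

For $\mathbf g=(g_1,g_1',\dots,g_k,g_k')\in\Gamma^{2k}$, put

$$r(\mathbf g)=\sum_{i=1}^k(g_i-g_i')\in\mathbb Z[\Gamma],\qquad I_k=\{r(\mathbf g):\mathbf g\in\Gamma^{2k}\}.$$

The union $I$ of the $I_k$ is the augmentation ideal. Sums, differences and products of such elements, and their products with elements of $\Gamma$, are given by explicit word operations on tuples. We use this without comment when substituting them into formulas.

**Lemma 2.2.** *Let $\Sigma$ be a finite Galois-invariant set of classes of irreducible modules with nonzero differential. There are a $K$-algebra $B$ and a $K$-homomorphism $\rho:G\to \mathrm{GL}_1(B)$ which over $K_s$ becomes the natural map to $\prod_{W\in\Sigma}\mathrm{End}(W)$. The set $\rho(\Gamma)$ spans $B$, and $\rho(I_k)$ is a neighbourhood of $0$ in $B$ for some $k$.*

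*Proof.* Realize the members of $\Sigma$ over a finite Galois extension of $K$, and regard their direct sum as a $K$-vector space. This gives a $K$-representation $\rho$ which over $K_s$ is a direct sum of the members of $\Sigma$, with positive multiplicities. Let $B$ be the $K$-span of $\rho(\Gamma)$. Zariski density and the Jacobson density theorem give $B\otimes K_s=\prod\mathrm{End}(W)$.

The sum of the subspaces $\rho(g)\,d\rho(\mathrm{Lie}\,G)$, for $g\in\Gamma$, is a two-sided ideal of $B$. It projects nontrivially to each $\mathrm{End}(W)$, so it equals $B$. Hence, for suitable $g_1,\dots,g_k\in\Gamma$, the map

$$G^k\to B,\qquad (y_i)\mapsto\sum_i\big(\rho(g_iy_i)-\rho(g_i)\big)$$

has surjective differential at the identity. Apply (IFT). ∎

For a nontrivial stable $V$, write $\rho_V:G\to\mathrm{GL}_1(A_V)$ for the case $\Sigma=\{V^\flat\}$. The algebra $A_V$ is central simple over $K$. The kernel of $\rho_V$ on $\mathbb Z[\Gamma]$ is $\mathrm{Ann}(V)$, and its kernel on $G(K)$ is central.

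## 3. A criterion for bi-interpretability

**Proposition 3.1.** *Let $M$ be a module and $V$ a nontrivial stable irreducible module. Suppose that for every $k$ there is a condition $\Theta$ on $\mathbf g\in\Gamma^{2k}$, definable in the group $\Gamma$, such that*

$$r(\mathbf g)\text{ is nilpotent on }M\ \Longrightarrow\ \Theta(\mathbf g)\ \Longrightarrow\ r(\mathbf g)\text{ is nilpotent on }V.$$

*Then the conclusions of Theorem A hold.*

*Proof.* Write $\rho=\rho_V$ and $A=A_V$. Fix $k_0$ such that $P=\rho(I_{k_0})$ is a neighbourhood of $0$ in $A$.

*Step 1: for each $k$, the relation $\rho(r(\mathbf g))=0$ is definable.*

Let $\Sigma$ consist of $V^\flat$ and all Galois conjugates of the $W^\flat$, where $W$ runs through the nontrivial composition factors of $M$. Since $V^\flat$ is stable, the algebra of Lemma 2.2 has the form $A\times B'$. By that lemma, some $u\in I$ has image $(c,0)$ with $c\in K^\times$. Fix a tuple representing $u$. We claim that, for $r\in I_k$,

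$$\rho(r)=0\iff \Theta(usr)\text{ for all }s\in I_{k_0}.$$

If $\rho(r)=0$, then $usr$ maps to zero in $A\times B'$ and has augmentation zero. It therefore kills every composition factor of $M$, so it is nilpotent on $M$.

If $\rho(r)\ne0$, the left ideal $A\rho(r)$ contains a nonzero idempotent $b\rho(r)$. Some nonzero scalar multiple of $b$ equals $\rho(s)$ with $s\in I_{k_0}$. Then $\rho(usr)$ is not nilpotent, so $\Theta(usr)$ fails. This proves the claim.

*Step 2: the field.*

By Step 1, the set $P$ is interpreted in $\Gamma$ as a quotient of $\Gamma^{2k_0}$. Step 1 also makes definable every integer polynomial equation in elements of $P$ and $\rho(\Gamma)$ in which each monomial has a factor from $P$.

In particular $P_0=P\cap K$ is definable, as the set of elements of $P$ commuting with $\rho(\Gamma)$. It is a neighbourhood of $0$ in $K$, so every element of $K$ is a fraction $a/b$ with $a,b\in P_0$ and $b\ne0$. Equality, addition and multiplication of fractions are definable by clearing denominators.

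Thus $\Gamma$ interprets a field $K'$, with an isomorphism $\theta:K\to K'$. The map $\theta$ is definable in $(K,\Gamma)$, since it sends $c$ to the class of pairs $(a,b)$ with $a=cb$.

*Step 3: coordinates.*

Choose $h_1,\dots,h_l\in\Gamma$ whose images form a basis of $A$. The coordinates of $\rho(g)$ in this basis are the fractions $a_i/b$ determined by

$$b\rho(g)=\sum_i a_i\rho(h_i),\qquad a_i,b\in P_0,\quad b\ne0.$$

So the map $g\mapsto\theta(\rho(g))$ is definable in $\Gamma$.

Now assume $(*)$, with translating elements $\gamma_j\in\Gamma$. Let $G'$ and $\rho'$ be the transports of $G$ and $\rho$ to $K'$. Suppose $x\in\Gamma$ and $y\in G'(K')$ satisfy $\rho'(y)=\theta(\rho(x))$. Then $y$ differs from $\theta(x)$ by a central element, so

$$\theta(\gamma_jx^z)=\theta(\gamma_j)\,y^z.$$

This defines the map $\theta|_\Gamma:\Gamma\to G'(K')$ in the group $\Gamma$. Its image is then definable, so $\theta$ interprets $(K,\Gamma)$ in $\Gamma$. The two composite interpretations are $\theta$ and $\theta|_\Gamma$. They are definable in $(K,\Gamma)$ and in $\Gamma$, respectively. ∎

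## 4. The bounded case

Write $[x,y]=xyx^{-1}y^{-1}$ and $[x,Y]=\{[x,y]:y\in Y\}$. For $a\in\Gamma$, let $D_N(a)$ be the set of products of $N$ commutators $[gag^{-1},y]$ with $g,y\in\Gamma$. For $\mathbf g\in\Gamma^{2k}$, put

$$f_{\mathbf g}(x)=\prod_{i=1}^k(g_ixg_i^{-1})(g_i'x^{-1}g_i'^{-1}),$$

and let $f_{\mathbf g}^{\circ N}$ be its $N$-th iterate. Consider the following parameter-free formula in the language of groups.

> **$\Theta_N(\mathbf g)$:** for every noncentral $a$ and all $h_1,\dots,h_N$, there exist $x_1,\dots,x_N\in D_N(a)$, not all central, such that for all $i,j\le N$,
> $$f_{\mathbf g}^{\circ N}(h_ix_jh_i^{-1})\in[x_1,D_N(a)]\cdots[x_N,D_N(a)].\tag{1}$$

We show that, for large $N$, this formula satisfies Proposition 3.1 with $M=\tilde{\mathfrak g}$ and $V=V_G$. The first implication uses henselianity and the second uses (b).

For $a\in G(K)$ and $y\in\tilde G(K)$, the commutator $[a,y]$ is defined in $\tilde G(K)$ through the conjugation action.

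**Lemma 4.1.** *Let $a\in G(K)$ be noncentral and let $\Delta\le\tilde G(K)$ be open. There are $\pi(\Delta)$-conjugates $a_1,\dots,a_n$ of $a$ such that $[a_1,\Delta]\cdots[a_n,\Delta]$ is a neighbourhood of $1$ in $\tilde G(K)$.*

*Proof.* As $a'$ runs through these conjugates, the subspaces $(\mathrm{Ad}\,a'-1)\tilde{\mathfrak g}$ span a $\Delta$-invariant subspace. By density it is a submodule. The noncentral element $a$ acts trivially on the quotient, and hence so does $G$. By Lemma 2.1(1), the quotient is zero.

Some $n$ of these subspaces therefore span $\tilde{\mathfrak g}$. For the corresponding $a_i$, the map $(y_i)\mapsto\prod[a_i,y_i]$ has surjective differential at the identity. Apply (IFT). ∎

**Proposition 4.2.** *There is $N_0$ such that, for all $N\ge N_0$ and all $\mathbf g$, if $r(\mathbf g)$ is nilpotent on $\tilde{\mathfrak g}$ then $\Theta_N(\mathbf g)$ holds. None of (a), (b), (c) is needed.*

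*Proof.* Let $E$ be the henselization of $K[t]_{(t)}$, and put

$$\Delta_j=\ker\big(\tilde G(E)\to\tilde G(E/t^jE)\big)\qquad(j\ge1).$$

These groups form a base of open subgroups of $\tilde G(\mathrm{Frac}\,E)$. Apply Lemma 4.1 to the henselian domain $E$, the group $\tilde G$, and a noncentral element of $\Delta_1$. We obtain noncentral $x_1,\dots,x_n\in\Delta_1$ and an integer $e\geq1$ with

$$\Delta_e\subseteq[x_1,\Delta_1]\cdots[x_n,\Delta_1].$$

Put $N_0=ne$. Let $N\ge N_0$, and set $x_j=1$ for $n<j\le N$.

Conjugation by $G(K)$ preserves each $\Delta_j$, and the quotient $\Delta_j/\Delta_{j+1}$ embeds equivariantly in $\tilde{\mathfrak g}$. The word map $f=f_{\mathbf g}$ makes sense on $\tilde G$, and it induces $r(\mathbf g)$ on this quotient.

Suppose $r(\mathbf g)$ is nilpotent on $\tilde{\mathfrak g}$. Then $f^{\circ n}(\Delta_j)\subseteq\Delta_{j+1}$ for all $j$, and so $f^{\circ N}(\Delta_1)\subseteq\Delta_e$. Given $h_1,\dots,h_N\in\Gamma$, we can therefore write

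$$f^{\circ N}(h_ix_jh_i^{-1})=\prod_{l=1}^N[x_l,y_{ijl}],\qquad y_{ijl}\in\Delta_1.\tag{2}$$

We now specialize. The ring $E$ is the direct limit of the rings $K[C]$, where $C$ is a connected affine curve étale over $\mathbb A^1_K$ with a marked point $o\in C(K)$ above $0$. So, for some such $C$, all the $x_j$ and $y_{ijl}$ are morphisms $C\to\tilde G$ that send $o$ to $1$ and satisfy (2). The morphism $x_1$ is nonconstant, so it takes central values at only finitely many points.

Let $a\in\Gamma$ be noncentral. Lemma 4.1, applied to the preimage of $\Gamma$ in $\tilde G(K)$, gives a neighbourhood $U$ of $1$ with $\pi(U)\subseteq D_N(a)$. Every neighbourhood of $o$ in $C(K)$ is infinite. So we can choose $c\in C(K)$ such that all $x_j(c)$ and $y_{ijl}(c)$ lie in $U$ and $x_1(c)$ is noncentral. Evaluating (2) at $c$ and applying $\pi$ gives (1). ∎

**Proposition 4.3.** *Assume (b), and let $N\ge n$. If $\Theta_N(\mathbf g)$ holds, then $r(\mathbf g)^N$ kills $V_G$.*

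*Proof.* Put $r=r(\mathbf g)$, and suppose $r^NV_G\ne0$. The common kernel on $\bar{\mathfrak g}$ of the operators $r^Nh$, for $h\in\Gamma$, is a submodule not containing $V_G$. By Lemma 2.1(2), it is zero. Choose $h_1,\dots,h_N\in\Gamma$ such that the linear map

$$\bar{\mathfrak g}\to\bar{\mathfrak g}^N,\qquad\xi\mapsto(r^Nh_i\xi)_i\tag{3}$$

is injective.

Write the valuation in (b) multiplicatively as $|\cdot|$, and use the maximum norm on matrices. Fix a matrix embedding of $\bar G$. For $x\in\Gamma$ with image $\bar x$, put $\|x\|=|\bar x-1|$. This is zero exactly when $x$ is central.

Below, $s=O(s')$ means $s\le Cs'$ for a constant $C$ in the value group. The constant may depend on $\Gamma$, $N$, $\mathbf g$ and the $h_i$, but not on the variables $a,g,x,y\in\Gamma$. Boundedness of $\Gamma$ gives

$$\|xy\|=O(\max(\|x\|,\|y\|)),\qquad\|gx^{\pm1}g^{-1}\|=O(\|x\|),\qquad\|[x,y]\|=O(\|x\|\,\|y\|).\tag{4}$$

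For the last estimate, put $X=\bar x-1$ and $Y=\bar y-1$, and use $[\bar x,\bar y]-1=(XY-YX)\bar x^{-1}\bar y^{-1}$.

Fix a linear projection of the matrix space onto $\bar{\mathfrak g}$, and let $\xi$ be the image of $X$. The subspace $\bar{\mathfrak g}$ is cut out by the linear parts at $1$ of the equations of $\bar G$. Since $\bar x$ satisfies those equations and $X$ is bounded, we have $|X-\xi|=O(\|x\|^2)$.

The word $w_i(x)=f_{\mathbf g}^{\circ N}(h_ixh_i^{-1})$ is a product of fixed conjugates of $x^{\pm1}$. Expanding it gives

$$\big|\overline{w_i(x)}-1-r^Nh_i\xi\big|=O(\|x\|^2).$$

The map (3) has a linear left inverse, so

$$\|x\|=O\Big(\max\big(\|w_1(x)\|,\dots,\|w_N(x)\|,\|x\|^2\big)\Big).\tag{5}$$

Now let $a$ be noncentral. Take $x_1,\dots,x_N$ as provided by $\Theta_N(\mathbf g)$, and put $\delta=\max_j\|x_j\|>0$. By (4), elements of $D_N(a)$ have norm $O(\|a\|)$, so $\delta=O(\|a\|)$. By (1) and (4), we have $\|w_i(x_j)\|=O(\delta\|a\|)$. Then (5) gives

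$$\delta=O(\delta\|a\|).$$

Thus $\|a\|$ is bounded away from zero as $a$ ranges over the noncentral elements of $\Gamma$. This is impossible, because $\Gamma$ is non-discrete and has finite centre. ∎

Propositions 3.1, 4.2 and 4.3 prove Theorem A in case (b).

## 5. The isotropic case

Assume (c), and put $\mathfrak g=\mathrm{Lie}\,G$. Choose a $K$-cocharacter $\lambda$ whose opposite parabolic subgroups $P^\pm=L\ltimes U^\pm$ are maximal proper $K$-parabolic subgroups. Here $L=Z_G(\lambda)$. Take $T\subseteq L$.

Let $m>0$ be the largest weight of $\lambda$ on $\mathfrak g$, and let $\mathfrak g_m$ be its weight space. Let $Q^\pm$ be the product of the root groups of $\lambda$-weight $\pm m$. By the commutator relations, $Q^\pm$ is a commutative group, normalized by $P^\pm$ and centralized by $U^\pm$. It is Galois-invariant, so it is defined over $K$.

The normalizer of $Q^\pm$ in $G(\bar K)$ is a proper Galois-invariant parabolic subgroup containing $P^\pm$. By maximality, it equals $P^\pm$.

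*Step 1: a definable big cell.*

In a linear group, the centralizer of any subset is the centralizer of a finite subset, and so it is definable. Thus the groups

$$C^\pm=C_\Gamma(Q^\pm\cap\Gamma),\qquad L\cap\Gamma=C_\Gamma(\lambda(K^\times)\cap\Gamma)$$

are definable. By density, $U^\pm\cap\Gamma\subseteq C^\pm\subseteq P^\pm$.

Choose $s=\lambda(t)\in\Gamma$ with $t^j\ne1$ for $1\le j\le m$. Since $s$ is central in $L$, we have $[s,C^\pm]\subseteq U^\pm$. Since $\mathrm{Ad}\,s-1$ is invertible on $\mathrm{Lie}\,U^\pm$, (IFT) shows that $[s,C^\pm]$ is a neighbourhood of $1$ in $U^\pm(K)$.

Multiplication $U^-\times L\times U^+\to G$ is an open immersion. Hence

$$\Omega=[s,C^-]\,(L\cap\Gamma)\,[s,C^+]$$

is a definable neighbourhood of $1$ in $\Gamma$, and the $L$-component $\ell(x)$ is a definable function of $x\in\Omega$.

*Step 2: definable linear relations.*

For $b\in\mathrm{End}(\mathfrak g)$, let $\phi(b)\in\mathrm{End}(\mathfrak g_m)$ be its diagonal block in the $\lambda$-grading. Write $\phi(x)$ for $\phi(\mathrm{Ad}\,x)$. The group $U^+$ fixes $\mathfrak g_m$ pointwise, and $U^-$ changes its vectors only by terms of lower weight. So

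$$\phi(x)=\mathrm{Ad}\,\ell(x)|_{\mathfrak g_m}\qquad(x\in\Omega).$$

Root coordinates identify $Q^+$ with the additive group $\mathfrak g_m$ over $K_s$. Conjugation by $\ell\in L$ is a polynomial map commuting with $\lambda$, and therefore with all scalar multiplications. So it is linear, and it equals its differential $\mathrm{Ad}\,\ell$.

By density, finitely many elements $q\in Q^+\cap\Gamma$ span this vector space. For $x_i,x_i'\in\Omega$, the relation $\sum_i\phi(x_i)=\sum_i\phi(x_i')$ is therefore definable. It says that, for each of these $q$,

$$\prod_i\ell(x_i)\,q\,\ell(x_i)^{-1}=\prod_i\ell(x_i')\,q\,\ell(x_i')^{-1}.$$

*Step 3: passing from $\Omega$ to $\Gamma$.*

Let $\mathcal E\subseteq\mathrm{End}(\mathfrak g)$ be the $K$-algebra spanned by $\mathrm{Ad}\,\Gamma$. Put

$$\mathcal J=\{b\in\mathcal E:\phi(\mathcal Eb\,\mathcal E)=0\},\qquad M=\mathcal E/\mathcal J,$$

with $G$ acting by conjugation. Choose a neighbourhood $W\subseteq\Gamma$ of $1$ with $WWW\subseteq\Omega$. By density, there is a finite set $F\subseteq W$ such that $\mathrm{Ad}\,F$ spans $\mathcal E$.

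Given $\mathbf g$, call $x\in\Gamma$ *admissible* if all arguments of $\phi$ in the following equations lie in $\Omega$:

$$\sum_i\phi(h\,g_ixg_i^{-1}\,h')=\sum_i\phi(h\,g_i'xg_i'^{-1}\,h')\qquad(h,h'\in F).\tag{6}$$

By Step 2, the statement "(6) holds for every admissible $x$" is a definable condition on $\mathbf g$. The equations (6) say that $r(\mathbf g)$ kills the class of $\mathrm{Ad}\,x$ in $M$. The admissible $x$ form a neighbourhood of $1$, so these classes span $M$. The condition is therefore equivalent to $r(\mathbf g)M=0$.

Applying this to $r(\mathbf g)^{\dim M}$ shows that nilpotence of $r(\mathbf g)$ on $M$ is definable.

*Step 4: a stable composition factor.*

Work over $K_s$. Order the roots so that $\lambda$ is dominant, and let $\alpha_0$ be the highest root. Its root space lies in $\mathfrak g_m$. Every weight of $M$ is a difference of weights of $\mathfrak g$, so it is at most $2\alpha_0$.

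The projection $\varepsilon$ onto the $\alpha_0$ root space lies in the span of $\mathrm{Ad}\,T$, and hence in $\mathcal E$. Let $w\in G(K_s)$ represent the reflection in $\alpha_0$. Then $b=\varepsilon\,\mathrm{Ad}\,w$ has weight $2\alpha_0$. Also $b\notin\mathcal J$, because $\phi(b\,\mathrm{Ad}\,w^{-1})=\phi(\varepsilon)\ne0$.

Hence the stable module $V=L(2\alpha_0)$ is a composition factor of $M$. Proposition 3.1 applies, with $\Theta$ expressing nilpotence on $M$. This proves Theorem A in case (c).

## 6. Valued fields and the corollaries

The next lemma is a form of the Bruhat–Tits–Rousseau theorem; see [Pr], and [GHM] for versions with Krull valuations. We include a proof valid in the generality we need.

**Lemma 6.1.** *If $R$ is a valuation ring and $G$ is anisotropic, then $G(K)$ is bounded.*

*Proof.* Let $g\in G(K)$. The semisimple part of $g$ in characteristic $0$, or a suitable $p$-th power $g^{p^j}$ in characteristic $p$, is a semisimple element $s\in G(K)$. It lies in a maximal $K$-torus $T$.

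Let $\chi\in X(T)$. As $T$ is anisotropic, the product of the Galois conjugates of $\chi$ is trivial. Their values at $s$ are conjugate over $K$, so they have the same valuation, by henselianity. Thus $|\chi(s)|=1$. It follows that the eigenvalues of $g$ in any module are units.

Let $\rho=\rho_{V_G}$ and $A=A_{V_G}$, and choose a basis $\rho(h_i)$ of $A$ with $h_i\in G(K)$. All the reduced traces $\mathrm{Trd}(\rho(g)\rho(h_i))$ lie in $R$. The reduced trace form is nondegenerate, so $\rho(G(K))$ is bounded in $A$.

Finally, $\rho:G\to A$ is a finite morphism, since it is an isogeny onto a closed subgroup of $\mathrm{SL}_1(A)$. Each regular function on $G$ is therefore integral over the coordinate functions of $\rho$, and so it is bounded on $G(K)$. ∎

Thus (a) implies (b) or (c). **This completes the proof of Theorem A.**

**Example: $(*)$ cannot be omitted.** Let $\Gamma\le\mathrm{SL}_2(\mathbb Q[[t]])$ consist of the matrices that are upper triangular modulo $t$. For each prime $\ell$, the map

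$$g\mapsto(-1)^{v_\ell(g_{11}(0))}\,g$$

is an automorphism of $\Gamma$ that does not preserve the set $\{g:g_{12}=1\}$. Any finite set of parameters is fixed by almost all these automorphisms. So that set is not definable in the pure group.

**Proof of Corollary 1.** Call the kernel $\Gamma$. Embed $\mathcal G$ in an affine space over $R$, with the identity at the origin. Then $\Gamma$ consists of the points of $G(K)$ with all coordinates in $\mathfrak a$. So it is open, it satisfies (b), and it is definable in $(K,\mathfrak a)$.

By Hensel's lemma for $R$ and $R/\mathfrak a$, a morphism that is étale along the identity section maps $\Gamma$ bijectively onto the set of $R$-points congruent modulo $\mathfrak a$ to the image of the identity. Applied to $x\mapsto x^z$, this gives $(*)$. Applied to coordinates $\mathcal G\to\mathbb A^n_R$ that are étale along the identity and vanish there, it gives a polynomial bijection $\Gamma\to\mathfrak a\times\dots\times\mathfrak a$. Hence $\mathfrak a$ is definable in $(K,\Gamma)$, and Theorem A gives the first assertion.

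In the listed special cases, $\mathfrak a$ is definable in $R$, and $R=\{c\in K:c\mathfrak a\subseteq\mathfrak a\}$. So $(K,\mathfrak a)$ has the same definable sets as $(K,R)$, which is bi-interpretable with $R$. ∎

**Proof of Corollary 2.** We have $S=G(\mathbb R)^\circ$, where $G$ is the Zariski closure of $S$. The infinitesimal subgroup is $\ker(G(\mathcal O)\to G(\mathbb R))$, and $\mathcal O$ is a henselian valuation ring containing $\mathbb R$. If $G$ is absolutely almost simple, apply Corollary 1.

Otherwise, $\bar G$ is the Weil restriction of a simple adjoint complex group $H$. The étale map $G\to\bar G$ identifies the infinitesimal subgroup with $\ker(H(\mathcal O[i])\to H(\mathbb C))$. Apply Corollary 1 over $\mathcal O[i]$. ∎

In [BP] the field is defined without a quotient. That also follows here. For a valuation ring $R$, fix $0\ne c\in\mathfrak m$, and send $x\in R$ to $(cx,0)$ and $x\in K\setminus R$ to $(c/x,c)$. This embeds $K$ definably in $\mathfrak m\times\mathfrak m$, and hence in the congruence subgroup of level $\mathfrak m$. By Corollary 1, the transported valued field structure is definable in the pure group.

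**Proof of Corollary 3.** By (IFT), the $z$-th powers in $\Gamma$ form a neighbourhood of $1$. Compactness then gives $(*)$. Also by compactness, $\Gamma$ is a finite union of cosets of a principal congruence subgroup, so it is definable in the valued field.

The valuation ring is definable in $K$ by Julia Robinson's formula $\exists y\,(y^\ell=1+\varpi x^\ell)$, where $\varpi$ is a uniformizer and $\ell$ is a prime different from the residue characteristic. Apply Theorem A. ∎

**Proof of Corollary 4.** We may replace $F$ by an elementary extension. Indeed, it is a first-order statement that given formulas, with some choice of parameters, extend the inclusion of $H(F)$ to a bi-interpretation.

If $H$ is anisotropic over a real closure, pass to a non-archimedean elementary extension of the ordered field. Then $H$ remains anisotropic over the real closure, which contains a henselization for a nontrivial convex valuation. So this case reduces to that of a henselization.

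If $H$ is anisotropic over the henselization at $v$, then $H(F)$ is $v$-bounded by Lemma 6.1. Since $H$ is unirational [Bo, 18.2], there is a nonconstant $F$-morphism from an open subset of the affine line to $H$. So $H(F)$ is not $v$-discrete. Both properties pass to ultrapowers, as does isotropy.

By [JTWY, Theorem A], every large field is elementarily equivalent to the fraction field of a henselian local domain that is not a field. By the Keisler–Shelah theorem, some ultrapower $K$ of $F$ is such a fraction field. Apply case (b) or (c) of Theorem A to $\Gamma=H(K)$. ∎

## 7. Proof of Theorem B

Let $\rho_2:G_2\to\mathrm{GL}_1(A_2)$ be the map attached to $V_{G_2}$, and put

$$\psi=\rho_2\circ\sigma:\mathbb Z[\Gamma_1]\to A_2.$$

The image of $\psi$ spans $A_2$ over $K_2$. So, for each two-sided ideal $J$ of $\mathbb Z[\Gamma_1]$, the span of $\psi(J)$ is either $0$ or $A_2$.

The formulas $\Theta_N$ have no parameters, so $\sigma$ preserves them. Take $N$ large, and apply Proposition 4.2 to $\Gamma_1$ and Proposition 4.3 to $\Gamma_2$. We find that if $r$ lies in the augmentation ideal $I$ of $\mathbb Z[\Gamma_1]$ and is nilpotent on $\tilde{\mathfrak g}_1$, then $\psi(r)$ is nilpotent.

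Let $W_1,\dots,W_l$ be the nontrivial composition factors of $\tilde{\mathfrak g}_1$. Their highest weights are dominant roots, so they are stable. Put

$$J=I\cdot\mathrm{Ann}(W_1)\cdots\mathrm{Ann}(W_l).$$

Every element of $J$ is nilpotent on $\tilde{\mathfrak g}_1$. So every element of $\psi(J)$ is nilpotent, and has reduced trace zero. Hence $\psi(J)$ does not span $A_2$, and so $\psi(J)=0$. Since $\psi(I)\ne0$, it follows that $\psi(\mathrm{Ann}\,W_j)=0$ for some $j$.

Let $\rho_1:G_1\to\mathrm{GL}_1(A_1)$ be attached to this $W_j$. By Lemma 2.2, $\Lambda_i=\rho_i(\mathbb Z[\Gamma_i])$ is an open subring of $A_i$. We have shown that $\sigma$ induces a surjective ring homomorphism

$$\Psi:\Lambda_1\to\Lambda_2.$$

*The map $\Psi$ is injective.* Suppose $0\ne b\in\ker\Psi$. Write $1=\sum u_jbu_j'$ in the simple algebra $A_1$. Scaling all $u_j$ and $u_j'$ by one small scalar shows that $\ker\Psi$ contains some $c\in K_1^\times$. It then contains the open set $c\Lambda_1$. So $\sigma$ maps an infinite neighbourhood of $1$ into the finite kernel of $\rho_2$. This contradicts the injectivity of $\sigma$.

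*The field isomorphism and the isogenies.* The centre of $\Lambda_i$ is $\Lambda_i\cap K_i$. Since $\Lambda_i$ is open, inverting its nonzero central elements gives $A_i$. So $\Psi$ extends to a ring isomorphism $A_1\to A_2$, which restricts on centres to an isomorphism $\tau:K_1\to K_2$.

View this extension as a $K_2$-algebra isomorphism ${}^\tau A_1\to A_2$, and let $\alpha$ be its composite with ${}^\tau\rho_1$. Put $\beta=\rho_2$. Then $\beta\circ\sigma=\alpha\circ\tau$ on $\Gamma_1$. By Zariski density, $\alpha$ and $\beta$ have the same image $H$, and both are isogenies onto it.

*Centrality.* Suppose the characteristic is not $2$ or $3$. Then every nonzero Cartan integer is invertible in $K_i$. So a root is not divisible by the characteristic in $X(T)$, and the highest weight of $\rho_i$ is itself a root $\mu$. The coroot of $\mu$ acts on a highest weight vector by $2\ne0$.

On the other hand, invertibility of the Cartan integers and irreducibility of the root system show that a Lie ideal containing one root space contains all root spaces and all coroots. Hence $\ker d\rho_i$ contains no root space. This means that the isogeny is central [Bo, §22].

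*Continuity.* Suppose each $\Gamma_i$ has entries in some $c_iR_i$. Then the open ring $\Lambda_i\cap K_i$ is contained in a scalar multiple of $R_i$. Its nonzero scalar multiples therefore form a base at $0$ in $K_i$. The map $\tau$ carries the first base onto the second, so it is a homeomorphism. ∎
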